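\documentclass[reqno, a4paper]{amsart}
\usepackage{amssymb, amsthm, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cube}{[0,1]^n}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\inter}{int}

\title[First-order Stone-Weierstrass]
{A first-order Stone-Weierstrass theorem for MV-algebras and unital $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{MV-algebra, unital $\ell$-group, Stone-Weierstrass theorem, elementary equivalence, epimorphism, rational polyhedron, isomorphism problem.}

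\begin{abstract}
Cabrer and Mundici proved that a separating subalgebra $A$ of a finitely presented MV-algebra (or unital $\ell$-group) $F$ equals $F$ whenever $A\cong F$. We show that elementary equivalence can replace isomorphism, and that only the rational points need be separated. For epi-subalgebras we reach the same conclusion in a much larger class of semisimple algebras. Their problem about arbitrary semisimple algebras has a positive answer for one generator and a negative answer for two. Finally, without separation the condition $A\cong F$ is undecidable, already when $F$ is free on $n\geq 7$ generators. Hence the isomorphism problem for finitely presented MV-algebras is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it unital $\ell$-group} we mean a lattice-ordered abelian group $G$ with a distinguished element $1\geq0$ such that each element of $G$ lies below a multiple of $1$. The interval $\Gamma(G)=[0,1]$ of $G$, with the operations $\neg x=1-x$ and $x\oplus y=(x+y)\wedge 1$, is an {\it MV-algebra}, and $\Gamma$ is an equivalence of categories \cite{mun86}. The finitely generated semisimple MV-algebras are the algebras $\M(X)$ of McNaughton functions on closed sets $X\subseteq\cube$. The finitely presented ones arise when $X$ is a rational polyhedron.

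A subalgebra $A$ of $\M(X)$ is {\it separating} if it separates the points of $X$. It is an {\it epi-subalgebra} if the inclusion map is an epimorphism of MV-algebras. The Stone-Weierstrass theorem of Cabrer and Mundici \cite[Theorem 4.4]{cm} states that, for a rational polyhedron $P$, a subalgebra $A\cong\M(P)$ with either property is all of $\M(P)$. Their proof turns the isomorphism into a one-to-one self-map of $P$ and applies \cite[Theorem 3.6]{cab}. They ask whether the statement about epi-subalgebras holds in every semisimple MV-algebra \cite[Problem 4.7]{cm}. They also ask whether one can decide if a finitely generated subalgebra of $\M(\cube)$ is free, or is isomorphic to $\M(\cube)$ \cite[Problem 4.10]{cm}.

Our main result, Theorem \ref{t:main}, weakens both hypotheses of their theorem: {\it a subalgebra of $\M(P)$ that separates the rational points of $P$ and is elementarily equivalent to $\M(P)$ equals $\M(P)$.} The subalgebra is not assumed finitely generated, and no self-map of $P$ is given. It follows that finitely presented MV-algebras have no proper elementary subalgebras.

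For epi-subalgebras, Theorem \ref{t:pure} also dispenses with finite presentability. It applies, for instance, whenever $X$ is the closure of a relatively open subset of a rational polyhedron. In Section \ref{s:few} we settle Problem 4.7: the answer is positive for one generator (Theorem \ref{t:one}) and negative for two, even among residually finite algebras (Theorem \ref{t:two}).

Sections \ref{s:flat} and \ref{s:undec} settle Problem 4.10. By Theorem \ref{t:undec}, both of its questions are undecidable for each fixed $n\geq7$.

The closest later work known to us is Mundici's study \cite{hopf} of the companion property of being hopfian, for which finite generation and residual finiteness do suffice. The idea of interpreting zerosets in an $\ell$-group of piecewise linear functions appears in the work of Glass, Macintyre and Point \cite{gmp} on free $\ell$-groups. For $\ell$-groups {\it without} a distinguished unit, freeness is undecidable by \cite{gm} and \cite{fans}. Those proofs use Beynon's theorem that isomorphism amounts to piecewise linear (PL) homeomorphism. This fails in the unital case, where isomorphisms also preserve volumes and denominators.

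\section{McNaughton functions, purity, epi-subalgebras}

\subsubsection*{McNaughton functions, \cite{cdm,mun11}}
``Linear'' means affine. A {\it rational polyhedron} is a finite union of simplexes with rational vertices. A {\it $\Z$-map} on it is a map into some $\R^k$ that is linear with integer coefficients on each simplex of a rational triangulation. A {\it $\Z$-homeomorphism} is a bijective $\Z$-map whose inverse is a $\Z$-map. A {\it $\Z$-embedding} is a $\Z$-homeomorphism onto its range. For a rational point $r$, let $\den(r)$ be the least common denominator of its coordinates, and put $\tilde r=\den(r)(r,1)$. A rational simplex is {\it regular} if the vectors $\tilde v$ of its vertices are part of a basis of the integer lattice.

We use the following facts freely. Rational triangulations have regular subdivisions. A linear function on a regular simplex is a $\Z$-map iff its value at each vertex $v$ lies in $\den(v)^{-1}\Z$. Every $\Z$-map extends to any larger rational polyhedron. The rational subpolyhedra are exactly the zerosets $Z(f)=f^{-1}(0)$ of real-valued $\Z$-maps.

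For nonempty closed $X\subseteq\cube$, let $\G(X)$ be the unital $\ell$-group of restrictions to $X$ of $\Z$-maps $\cube\to\R$. It is generated by the coordinate functions, and $\M(X)=\Gamma(\G(X))$. The subalgebra generated by a finite tuple with range $R$ is isomorphic to $\M(R)$. For rational polyhedra, $\M(P)\cong\M(P')$ iff $P$ and $P'$ are $\Z$-homeomorphic.

Until the end of Section \ref{s:few}, $G=\G(X)$, $A$ is a subalgebra of $\M(X)$, and $H$ is the unital $\ell$-subgroup of $G$ with $\Gamma(H)=A$. We write $H(x)=\{f(x)\mid f\in H\}$, and similarly $G(x)=\Z+\Z x_1+\dots+\Z x_n$. Thus $G(x)$ is never $2$-divisible, and it is cyclic iff $x$ is rational. We put $X_d=X\cap d^{-1}\Z^n$. We will often use:
\begin{itemize}
\item[(S)] If $C,C'\subseteq X$ are compact and $H$ separates each point of $C$ from each point of $C'$, then some $h\in H$ with $|h|\leq1$ equals $-1$ on $C$ and $1$ on $C'$.
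\end{itemize}
Indeed, if $f$ separates two points, a suitable $af+b$ with $a,b\in\Z$ is $<-1$ at the first and $>1$ at the second. Now take finite meets and joins, and truncate.

\subsubsection*{Purity}

\begin{definition}
We call $X$ {\it pure} if for each prime $p$ and each $f\in G$ the following holds: if $f(r)\in pG(r)$ for all rational $r\in X$, then $f\in pG$.
\end{definition}

For a rational simplex $T$, let $\Lambda_T$ be the group of integer vectors in the vector space spanned by $T\times\{1\}$.

\begin{lemma}\label{l:res}
Let $O\neq\emptyset$ be relatively open in $T$ and let $p$ be a prime. Every $w\in\Lambda_T\setminus p\Lambda_T$ is congruent modulo $p\Lambda_T$ to $c\tilde r$, for some rational $r\in O$ and some integer $c$ prime to $p$.
\end{lemma}

\begin{proof}
The cone over $O\times\{1\}$ contains arbitrarily large balls of its span, so it meets $w+p\Lambda_T$. An integer vector of this cone has the form $c\tilde r$. Since $w\notin p\Lambda_T$, we have $p\nmid c$.
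\end{proof}

\begin{lemma}\label{l:pure}
If $X$ is the closure of a relatively open subset $O$ of a rational polyhedron $P$, then $X$ is pure.
\end{lemma}

\begin{proof}
Suppose $f(r)\in pG(r)$ for all rational $r\in X$. Extend $f$ to $P$ and take a regular triangulation of $P$ on whose simplexes $f$ is linear. The maximal simplexes that meet $O$ cover $X$. On such a simplex $T$, the function $f$ induces a homomorphism $\Lambda_T\to\Z$ sending $\tilde r$ to $\den(r)f(r)$. This vanishes modulo $p$ for $r\in O$, hence on all of $\Lambda_T$ by Lemma \ref{l:res}. So $f/p$ is a $\Z$-map on the union of these simplexes.
\end{proof}

\subsubsection*{Epi-subalgebras}
The link between epimorphisms and torsion is known for abelian $\ell$-groups; see \cite{ac}. We prove the form we need.

\begin{lemma}\label{l:epi}
The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is an epi-subalgebra of $\M(X)$;
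\item[(ii)] some finite tuple from $H$ extends to a one-to-one $\Z$-map on a rational polyhedron $P\supseteq X$;
\item[(iii)] $G/H$ is a torsion group.
\end{itemize}
In particular, epi-subalgebras are separating.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii) Consider the directed set of pairs $(P,a)$, where $P$ is a rational polyhedron with $X\subseteq P\subseteq\cube$, and $a$ is a finite set of McNaughton functions whose restrictions lie in $A$. If (ii) fails, choose for each pair two distinct points of $P$ not separated by $a$. An ultrafilter containing all tails turns these choices into two distinct points of $({}^*[0,1])^n$. Every McNaughton function vanishing on $X$ vanishes at both, since its zeroset is one of the $P$. So evaluation gives two distinct homomorphisms $\M(X)\to{}^*[0,1]$ that agree on $A$.

(ii)$\Rightarrow$(iii) The inverse of the given map is piecewise linear with rational coefficients. Hence $N$ times it is a $\Z$-map for some $N\geq1$. The unital $\ell$-subgroup $\{f\in G\mid Nf\in H\}$ then contains the coordinate functions, so it equals $G$.

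(iii)$\Rightarrow$(i) holds because $\ell$-groups are torsion-free.
\end{proof}

\section{Zerosets and rational points in first-order terms}

Throughout this section we assume $A\equiv\M(X)$, that is, the two MV-algebras satisfy the same first-order sentences.

Call a formula in the language of unital $\ell$-groups {\it bounded} if each of its quantifiers is restricted by a condition $|f|\leq k$ with $k$ a positive integer. Such an $f$ has the form $a_1+\dots+a_{2k}-k$ with $0\leq a_i\leq1$. By McNaughton's theorem, an equation $t=0$ in such variables $a_i$ is equivalent to an MV-equation, namely $|t|\wedge1=0$. Thus bounded formulas translate into MV-formulas, and {\it $H$ and $G$ satisfy the same bounded sentences}. All quantifiers below are bounded, with $k=1$ unless we say otherwise.

\begin{lemma}\label{l:unit}
Both in $G$ and in $H$, an element $f$ has no zeros iff it satisfies
\[
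U(f):\qquad \forall h\,\exists g\quad |h-2g|\leq|f|.
\]
\end{lemma}

\begin{proof}
Suppose $U(f)$ holds in either group and $f(x)=0$. Starting from $h=1$ and halving repeatedly, we find $2^{-j}\in G(x)$ for all $j$. This is impossible, as $G(x)$ is finitely generated.

Conversely, let $f\in G$ have no zeros. Extend $|f|$ to a nonnegative $\Z$-map $\bar f$ on $\cube$. Adding a suitable function that vanishes on $X$, we may assume $\bar f>0$ everywhere. Given $h$, extend it to $\cube$ with $|h|\leq1$, and take a regular triangulation on whose simplexes $\bar f$ and $h$ are linear. Let $g$ be linear on these simplexes, with
\[
g(v)=\lfloor \den(v)h(v)/2\rfloor/\den(v)
\]
at each vertex $v$. Then $g$ is a $\Z$-map, $|g|\leq1$, and $|h(v)-2g(v)|\leq1/\den(v)\leq\bar f(v)$. So $U(f)$ holds in $G$.

It follows that $\forall f\,(U(2f)\to U(f))$ is true in $G$, hence in $H$. Let $f\in H$ have no zeros, and put $f_j=2^j|f|\wedge1$. For large $j$ we have $f_j=1$, so $U(f_j)$ holds in $H$. Since $f_{j+1}\leq 2f_j$, downward induction gives $U(f_0)$, and hence $U(f)$.
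\end{proof}

Consequently the following are expressed by the same formulas in $G$ and in $H$.
\begin{itemize}
\item[---] $Z(f)\cap Z(g)=\emptyset$. This is $U(|f|+|g|)$.
\item[---] $h>0$ on $Z(e)$. This is $Z(e)\cap Z(h\vee0)=\emptyset$.
\item[---] $Z(f)\subseteq Z(g)$. This says that every $Z(h)$ disjoint from $Z(g)$ is disjoint from $Z(f)$. If the inclusion fails, a witness is $h=(1-N|g|)\vee0$ for large $N$.
\end{itemize}

For $K\in\{G,H\}$, a {\it $K$-point} is a nonempty set $Z(e)$, $e\in K$, on which all members of $K$ are constant, the constants forming a cyclic group. This too is expressed by a single formula. By (S), constancy means that every $h$ is positive throughout $Z(e)$, negative throughout, or zero throughout. Cyclicity means that there is a least positive value. The $G$-points are the singletons of rational points of $X$.

The next lemma is a first-order version of the counting of rational points that underlies the theorem of Cabrer and Mundici.

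\begin{lemma}\label{l:count}
Suppose that $A$ separates the rational points of $X$. Then $H(r)=G(r)$ for each rational $r\in X$. Further, if $H(x)$ is cyclic, there is a rational $r\in X$ with $f(x)=f(r)$ for all $f\in H$.
\end{lemma}

\begin{proof}
Fix $d\geq1$, let $N=|X_d|$, and put $\delta(y)=\sum_{i=1}^n\bigwedge_{j=0}^d|dy_i-j|$. The coordinate functions witness the following sentence in $G$:
\begin{equation}\label{e:count}
\parbox{0.8\textwidth}{there are $0\leq y_1,\dots,y_n\leq1$ such that no $N+1$ pairwise disjoint zerosets all meet $Z(\delta(y))$.}
\end{equation}
Take a witness $y$ in $H$. Then
\[
Z(\delta(y))\supseteq E_d=\{x\mid H(x)\subseteq d^{-1}\Z\}\supseteq X_d .
\]
By (S), finitely many points that are pairwise separated by $H$ lie in pairwise disjoint zerosets of $H$. So $E_d$ does not contain $N+1$ such points. As $X_d$ already supplies $N$ of them, each $x\in E_d$ is inseparable from a point of $X_d$. This proves the second statement.

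If $r$ is rational and $H(r)=d^{-1}\Z$, it follows that $r\in X_d$. Hence $G(r)=H(r)$.
\end{proof}

\section{A first-order Stone-Weierstrass theorem}

For subalgebras that are not finitely generated, information about values at points is not enough.

\begin{example}
Let $A$ consist of all $f\in\M([0,1])$ such that $f(x)=f(1-x)$ near $1/2$. Then $A$ is separating, and $H(x)=G(x)$ for all $x$. However, $G/H$ is nonzero and torsion-free. So $A$ is a proper subalgebra and is not an epi-subalgebra.
\end{example}

We will show separately that $G/H$ is torsion-free and that it is a torsion group.

\begin{lemma}\label{l:tf}
If $X$ is pure, $A\equiv\M(X)$, and $A$ separates the rational points of $X$, then $G/H$ is torsion-free.
\end{lemma}

\begin{proof}
Suppose $g\in G$ and $pg\in H$, with $p$ prime. Choose an integer $k\geq|g|$. Let $f$ range over $[-pk,pk]$ and $h$ over $[-k,k]$. By purity, the following sentence holds in $G$, hence in $H$:
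\begin{quote}
for every $f$, if at each point $f$ agrees with $ph$ for some $h$, then $f=ph$ for some $h$.
\end{quote}
By Lemma \ref{l:count}, each $H$-point contains a rational $r$, and $g(r)\in H(r)$. So $f=pg$ satisfies the premise in $H$. Therefore $g\in H$.
\end{proof}

\begin{theorem}\label{t:pure}
Let $X$ be pure; for instance, let $X$ be the closure of a relatively open subset of a rational polyhedron. Then every epi-subalgebra $A$ of $\M(X)$ with $A\equiv\M(X)$ equals $\M(X)$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{l:pure}, \ref{l:epi} and \ref{l:tf}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:main}
For any rational polyhedron $P\subseteq\cube$ and any subalgebra $A$ of $\M(P)$, the following are equivalent:
\begin{itemize}
\item[(i)] $A=\M(P)$;
\item[(ii)] $A\equiv\M(P)$ and $A$ separates the rational points of $P$;
\item[(iii)] $A\equiv\M(P)$ and $A$ is an epi-subalgebra of $\M(P)$;
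\item[(iv)] $A$ is an elementary subalgebra of $\M(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $X=P$. Clearly (i) implies (iii) and (iv), and Lemma \ref{l:epi} gives (iii)$\Rightarrow$(ii).

(iv)$\Rightarrow$(ii) A witness $y$ of \eqref{e:count} in $H$ is also a witness in $G$, so $Z(\delta(y))=X_d$. In $G$ there are $N$ pairwise disjoint zerosets meeting this set, hence the same is true in $H$. Thus $H$ separates the points of each $X_d$.

(ii)$\Rightarrow$(i) By Lemmas \ref{l:pure}, \ref{l:epi} and \ref{l:tf}, it suffices to find a finite tuple in $H$ that is one-to-one on $P$.

\smallskip
\noindent{\it Step 1: a finite-to-one tuple.} No $G(x)$ is $2$-divisible, so the coordinate functions witness in $G$ the sentence
\[
\exists y_1\dots y_n\ \forall g_0\dots g_n\quad U\Bigl(|1-2g_0|+\sum_{i=1}^n|y_i-2g_i|\Bigr).
\]
Let $y$ be a witness in $H$. For rational $r\in P$ we have $H(r)=G(r)$. Hence the integer vector $\den(r)(y(r),1)$ is not divisible by $2$.

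Take a rational triangulation $\Delta_0$ of $P$ on whose simplexes $y$ is linear. For $T\in\Delta_0$, the map $y$ induces a homomorphism $\Lambda_T\to\Z^{n+1}$ sending $\tilde r$ to $\den(r)(y(r),1)$. If $y$ were not one-to-one on $T$, the kernel would contain some $w\notin2\Lambda_T$. Lemma \ref{l:res} would then give an $r$ whose vector is divisible by $2$. So $y$ is one-to-one on each $T$.

For rational $r$, the zeroset $y^{-1}(y(r))$ of $H$ is therefore finite and consists of rational points. By (S), $\{r\}$ is a zeroset of $H$. Thus $H$ separates $r$ from every other point of $P$. With Lemma \ref{l:count}, this shows that the $H$-points are exactly the rational points.

\smallskip
\noindent{\it Step 2: changing signs.} We claim that if $f\in A$, and $a,b$ are rational points in different components of $\{f>0\}$, then
\begin{itemize}
\item[($\alpha$)] there is $h$ with $|h|=f$ and $h(a)<0<h(b)$
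\end{itemize}
holds in $H$. Consider the alternative
\begin{itemize}
\item[($\beta$)] there is a zeroset $J$ containing $a,b$ and disjoint from $Z(f)$, such that:
\begin{itemize}
\item[($\beta_1$)] every $h$ without zeros on $J$ has constant sign on $J$;
\item[($\beta_2$)] for any three distinct rational points of $J$, some $h$ has one of them as its only zero on $J$ and has opposite signs at the other two.
\end{itemize}
\end{itemize}
A bounded sentence says that ($\alpha$) or ($\beta$) holds whenever $0\leq f\leq1$ and $a,b$ are rational points with $f(a),f(b)>0$.

This sentence is true in $G$. If $a$ and $b$ lie in different components of $\{f>0\}$, reverse the sign of $f$ on the component of $a$. The result is a $\Z$-map, because $\{f>0\}$ is convex within each simplex on which $f$ is linear. If they lie in the same component, let $J$ be a simple rational polygonal arc joining them there, or $J=\{a\}$ if $a=b$. Then ($\beta_1$) is clear. For ($\beta_2$), take a nonnegative $\Z$-map on $J$ vanishing only at the middle point, reverse its sign on one side, and extend it to $P$.

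So the sentence is true in $H$. Let $f,a,b$ be as in the claim, and suppose ($\beta$) holds in $H$. Then $J$ is a disjoint union of two nonempty rational polyhedra $C,C'$. By ($\beta_1$) and (S), there are $s\in C$ and $s'\in C'$ that $H$ does not separate. By Step 1, neither is rational. Let $x_1\neq x_2$ be vertices of a rational simplex in $C$ containing $s$. Let $x_3$ be a vertex of a rational simplex in $C'$ containing $s'$. Each of the segments $[x_1,s]$, $[x_2,s]$, $[x_3,s']$ lies in $J$ and contains only one of the $x_i$. If $h\in H$ has some $x_i$ as its only zero on $J$, then at the other two it has the sign of $h(s)=h(s')$. This contradicts ($\beta_2$) and proves the claim.

\smallskip
\noindent{\it Step 3: a one-to-one tuple.} Choose a rational triangulation $\nabla$ of $y(P)$ in which each $y(T)$, $T\in\Delta_0$, is a subcomplex. Pull it back to a subdivision $\Delta$ of $\Delta_0$.

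Suppose $T\neq T'$ in $\Delta$ have the same image $S\in\nabla$. Take a $\Z$-map $g\colon y(P)\to[0,1]$ that is positive exactly on the open star of $S$, and put $f=g\circ y\in A$. Then $\{f>0\}$ is the union of the open stars of the simplexes mapped onto $S$. These stars are pairwise disjoint, because $y$ is one-to-one on each simplex. Apply Step 2 to rational points in the relative interiors of $T$ and $T'$. We obtain $h_{T,T'}\in H$ that is negative throughout the first relative interior and positive throughout the second.

Two distinct points with the same image under $y$ lie in the relative interiors of such a pair $T,T'$. Hence $y$ together with all the $h_{T,T'}$ is one-to-one on $P$.
\end{proof}

Since $\Gamma(G)$ is definable in $G$, we obtain:

\begin{corollary}
Let $P$ be a rational polyhedron. A unital $\ell$-subgroup of $\G(P)$ that separates the rational points and is elementarily equivalent to $\G(P)$ equals $\G(P)$. \hfill$\Box$
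\end{corollary}

\section{Semisimple MV-algebras with few generators}\label{s:few}

An endomorphism of $\M(X)$ has the form $f\mapsto f\circ\eta$, where $\eta\colon X\to X$ has its coordinates in $\M(X)$. It is one-to-one iff $\eta$ is onto. Its range $A_\eta$ is separating iff $\eta$ is one-to-one. So the separating subalgebras isomorphic to $\M(X)$ are the $A_\eta$ with $\eta$ a homeomorphism.

\begin{theorem}\label{t:one}
For every nonempty closed $X\subseteq[0,1]$, a separating subalgebra of $\M(X)$ isomorphic to $\M(X)$ equals $\M(X)$. In particular this holds for epi-subalgebras.
\end{theorem}

\begin{proof}
Let $\eta$ be a homeomorphism as above. It suffices to show that $\eta$ has finite order.

A {\it side} at $r\in X$ is a direction, left or right, from which $X$ accumulates at $r$. On each side $\eta$ has a nonzero integer slope, so it maps sides to sides. It permutes the finite set $X_d$. Being a homeomorphism, it maps the finite set of sides at points of $X_d$ onto itself, hence bijectively. So if a rational point has two sides, the two slopes there have the same sign.

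All break points of $\eta$ are rational. Thus every point of $X$ has a neighborhood in $X$ on which $|\eta(u)-\eta(v)|\geq|u-v|$. By compactness, for some $\epsilon>0$ the map $\eta^{-1}$ is nonexpanding for the metric $\min(|u-v|,\epsilon)$. A nonexpanding map of a compact metric space onto itself is an isometry \cite{fh}. So the slope of $\eta$ on every side is $\pm1$.

It follows that $\eta(x)\in\pm x+\Z$ except at finitely many isolated points. Under an isometry of a compact space, isolated points have finite orbits. Every orbit avoiding the exceptional points has at most two elements. Hence $\eta$ has finite order.
\end{proof}

The next construction is an integral version of Smale's horseshoe.

\begin{theorem}\label{t:two}
There is a two-generator, semisimple, residually finite MV-algebra that is isomorphic to one of its proper epi-subalgebras.
\end{theorem}

\begin{proof}
By the contraction principle, for each $e\in\{0,1\}^\Z$ there is a unique $s\in[0,1]^\Z$ with
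\begin{equation}\label{e:horse}
7s_k=s_{k+1}+2s_{k-1}+4e_k\qquad(k\in\Z).
\end{equation}
Each $s_k$ depends continuously on $e$. Let $X\subseteq[0,1]^2$ be the compact set of all pairs $(s_0,s_1)$. Periodic sequences $e$ give a dense set of rational points, so $\M(X)$ is residually finite.

We have $s_k\leq3/7$ if $e_k=0$, and $s_k\geq4/7$ if $e_k=1$. Hence $e_k=\chi(s_k)$, where $\chi(t)=((7t-3)\vee0)\wedge1$. The shift of sequences therefore induces the map
\[
\eta(x,y)=(y,\ 7y-2x-4\chi(y))
\]
of $X$ onto $X$. So $A=A_\eta\cong\M(X)$. The corresponding $H$ is generated by $2x$ and $y$. Thus $2G\subseteq H$, and $A$ is an epi-subalgebra by Lemma \ref{l:epi}.

Suppose $x\in H$. Then each point of $X$ satisfies one of finitely many equations $x=2ax+by+c$ with $a,b,c\in\Z$. So $X$ is covered by finitely many rational lines. Now take $e_0=1$ and $e_k=0$ for $k\neq0$. The roots of $t^2-7t+2$ are $\lambda=(7+\sqrt{41})/2$ and $2/\lambda<1$. Since $s$ is bounded, \eqref{e:horse} gives $s_k=s_0\lambda^k$ for $k\leq0$, with $s_0\geq4/7$. Hence $X$ contains infinitely many points of the line $y=\lambda x$, whose slope is irrational. This is a contradiction.
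\end{proof}

For separating subalgebras, Theorem \ref{t:pure} has the following consequence.

\begin{proposition}
If $X\subseteq\cube$ is closed and convex with nonempty interior, then a separating subalgebra of $\M(X)$ isomorphic to $\M(X)$ equals $\M(X)$.
\end{proposition}

\begin{proof}
Write the subalgebra as $A_\eta$. The set $X$ is a finite union of convex bodies, on each of which $\eta$ is linear and invertible. So each coordinate of $\eta^{-1}$ is continuous with finitely many rational linear pieces. By convexity it is a join of meets of these pieces \cite{ovc}. Hence $N\eta^{-1}$ has coordinates in $G$ for some $N\geq1$, and $NG\subseteq H$. Now apply Lemma \ref{l:epi} and Theorem \ref{t:pure}.
\end{proof}

In general, however, ``epi-subalgebra'' cannot be replaced by ``separating subalgebra'' in Theorem \ref{t:pure}, even when $A\cong\M(X)$.

\begin{example}
For $m\geq4$ let $l_m=1$ if $m$ is even and $l_m=2$ if $m$ is odd. Put
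\[
O_m=\{m^{-1}(1,j,l)\mid j=0,\dots,\lfloor m/2\rfloor,\ l\in\{0,l_m\}\}.
\]
Each $q=(x,y,z)\in O_m$ satisfies exactly one of the following conditions. We attach to each condition a vector $v$, written in the standard basis:
\[
\begin{array}{lll}
z=0,\ 2y+2x\leq1:\ e_2;\quad & z=0,\ 2y=1:\ e_3;\quad & z=0,\ 2y+x=1:\ 2e_3;\\
z\geq x,\ y\geq x:\ -e_2; & y=0,\ z=x:\ -e_3; & y=0,\ z=2x:\ -2e_3.
\end{array}
\]
The rule $q\mapsto q+xv$ permutes $O_m$ cyclically. Let $g_v$ be a McNaughton function whose zeroset is given by the condition for $v$, and put
\[
\eta(q)=q+\sum_v\bigl(x\wedge((2x-3g_v(q))\vee0)\bigr)v .
\]
On $O_m$, each $g_v$ is either $0$ or at least $1/m=x$. So near each point of $O_m$ the map $\eta$ is the corresponding shear $q\mapsto q+xv$. The product of these shears around the cycle is the identity.

Let $X$ be the closure of the union of all $\eta$-iterates of the cubes $(1/m,0,0)+[0,\epsilon_m]^3$, with $\epsilon_m>0$ small enough. Then $X\subseteq[0,1]^3$ is the closure of its interior. Taking the closure adds only points with $x=0$, and $\eta$ fixes these. Thus $\eta$ is a homeomorphism of $X$.

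If $z=g\circ\eta$ for a McNaughton function $g$, then $g(1/m,0,0)=l_m/m$ for all $m$. This is impossible, since $g$ is linear on an initial segment of the $x$-axis. So $A_\eta\neq\M(X)$.
\end{example}

\section{Flattening rational polyhedral balls}\label{s:flat}

We now turn to the decidability of the isomorphism hypothesis. This section supplies the geometric tool. For PL topology we refer to \cite{rs}.

\subsubsection*{Gluing}
Let $P_i'\subseteq P_i$ $(i=1,2)$ be rational polyhedra, with a $\Z$-homeomorphism $P_1'\to P_2'$. Extend it and its inverse to $\Z$-maps $\alpha$ on $P_1$ and $\beta$ on $P_2$. Take $\Z$-maps $z_i\geq0$ on $P_i$ with zerosets $P'_i$. Then
\[
\{(x,\alpha(x),z_1(x))\mid x\in P_1\}\cup\{(\beta(y),y,-z_2(y))\mid y\in P_2\}
\]
is a union of $\Z$-embedded copies of $P_1$ and $P_2$, glued as prescribed. The construction is effective.

\subsubsection*{Weak $\Z$-maps and twists}
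{\it Weak} $\Z$-maps are defined like $\Z$-maps, except that constant terms may be rational. If $\eta$ is a weak $\Z$-embedding of $P$, then $x\mapsto N\eta(x/N)$ is a $\Z$-embedding of the dilate $NP$ for a suitable integer $N\geq1$.

For $x\in\R^d$ write $r=\max(|x_1|,|x_2|)$ and $x'=(x_3,\dots,x_d)$. Let $\sigma(r,x')$ be continuous and vanish near $r=0$. The {\it twist by $\sigma$} fixes $r$ and $x'$, and moves $(x_1,x_2)$ counterclockwise along its square by arc length $\sigma(r,x')$. Its inverse is the twist by $-\sigma$. On each of the four sides, the pair formed by $r$ and arc length is related to $(x_1,x_2)$ by a unimodular integer matrix. Hence if $\sigma$ is a (weak) $\Z$-map, so is the twist, on every rational polyhedron. Conjugating by a translation gives twists with other centres.

\smallskip
We will use three known theorems.
\begin{itemize}
\item[(B)] (Beynon \cite{bey}.) If two finite unions of rational cones have PL homeomorphic links at the origin, then some homeomorphism between them is, together with its inverse, piecewise homogeneous linear with integer coefficients.
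\item[(OU)] (Oxtoby and Ulam \cite{ou}; see \cite[\S3]{fat}.) On a compact connected manifold, consider two finite nonatomic Borel measures of equal mass that are positive on nonempty open sets and vanish on the boundary. Then a homeomorphism fixing the boundary pointwise carries one to the other.
\item[(M)] (M\"uller \cite{mul}, building on Oh and Sikorav.) For $d\geq5$, a compactly supported volume-preserving homeomorphism of an open $d$-box is a uniform limit of compactly supported volume-preserving diffeomorphisms. The isotopy to the identity required in \cite{mul} comes from Alexander's trick.
\end{itemize}

\begin{theorem}\label{t:flat}
Let the rational polyhedron $M$ be a PL $d$-sphere, with $d\geq5$. Let $Q\subseteq M$ be a $\Z$-embedded copy of $[0,1]^d$, and put $B=M\setminus\inter Q$. Then some integer dilate $NB$ has a $\Z$-embedding into $\R^d$.
\end{theorem}

\begin{proof}
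Replace $Q=Q\times\{0\}$ by the other facets of $Q\times[0,T]$, where $T$ is a large integer. This gives a PL sphere $M'\supseteq B$ containing a box $R=[0,1]^{d-1}\times[0,T]$ whose interior misses $B$.

By (B), the open vertex stars of a rational triangulation of $M'$ carry charts in $\R^d$ given by weak $\Z$-embeddings. Changes of chart are piecewise unimodular, so Lebesgue measure induces a measure $\nu$ on $M'$. Taking $T>\nu(B)$, we find a box $R'\subseteq\inter R$ with $\nu(R')=\nu(B)$.

Let $\mathcal K$ be the closure of the group of weak $\Z$-homeomorphisms of $M'$ in the group of all homeomorphisms, with the uniform topology. It suffices to find an element of $\mathcal K$ carrying $B$ onto $R'$. Indeed, a nearby weak $\Z$-homeomorphism then carries $B$ into $R$.

Let $V$ be an open box whose closure lies in a chart.

\smallskip
\noindent{\it Claim 1. The flow of any smooth divergence-free vector field compactly supported in $V$ lies in $\mathcal K$.}

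By the lattice form of the classical Stone-Weierstrass theorem, real-valued weak $\Z$-maps on a rational box are uniformly dense among continuous functions. If $|\sigma-\sigma'|<\epsilon\in\mathbb Q$, then $\sigma'-((\sigma'\wedge\epsilon)\vee-\epsilon)$ is within $2\epsilon$ of $\sigma$ and vanishes wherever $\sigma$ does. Hence every twist with rational centre and compact support in $V$ lies in $\mathcal K$.

Call a continuous field $\xi$ with compact support in $V$ {\it admissible} if, for each $\epsilon>0$ and all small $\tau>0$, some $g\in\mathcal K$ supported in $V$ satisfies
\[
|g(x)-x-\tau\xi(x)|\leq\epsilon\tau\qquad(x\in V).
\]
Sums of admissible fields are admissible, by composition, and so are uniform limits. By the convergence of Euler's method, the flow of a smooth admissible field lies in $\mathcal K$.

For a function $\psi$ put $\xi_\psi=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. Since $H_c^{d-1}(V)=0$, each field in the claim is a sum of fields of this form, taken over the various pairs of coordinates, with $\psi\in C_c^\infty(V)$. So we need only show that $\xi_\psi$ is admissible.

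Let $k=\chi(r)\beta(x')\geq0$ have integral $1$ and support close to the origin, where $\chi,\beta$ are smooth and $\chi$ is constant near $0$. The field $\xi_k$ is bounded, and it is Lipschitz on each of the four regions cut out by $x_1=\pm x_2$. Its flow at time $t$ is the twist by $-t\chi'\beta$. For small rational $\theta>0$, let $g\in\mathcal K$ be the product, in any order, of the twists by $-\tau\theta^d\psi(z)\chi'\beta$ centred at the points $z\in\theta\Z^d$.

During this product a point $x$ travels a total distance $O(\tau)$, uniformly in $\theta$. Fix a small $\kappa>0$. Those $z$ for which $x-z$ lies within $\kappa$ of the hyperplanes $x_1=\pm x_2$ contribute $O((\kappa+\theta)\tau)$ to the displacement. Once $\tau$ is small compared with $\kappa$, every other $z$ contributes $\tau\theta^d\psi(z)(\xi_k(x-z)+O(\tau))$. These terms form a Riemann sum for the convolution $\psi*\xi_k=\xi_\psi*k$. Therefore, uniformly in $x$,
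\[
g(x)-x=\tau\bigl((\xi_\psi*k)(x)+O(\kappa+\theta+\tau)\bigr).
\]
So $\xi_\psi*k$ is admissible. Shrinking the support of $k$, we conclude that $\xi_\psi$ is admissible.

\smallskip
\noindent{\it Claim 2. Every $\nu$-preserving homeomorphism $h$ compactly supported in $V$ lies in $\mathcal K$.}

By (M) we may assume that $h$ is smooth. Put the origin at the centre of $V$, and let $h_t(x)=th(x/t)$ for $0<t\leq1$. Each $h\circ h_t^{-1}$ is joined to the identity by a smooth volume-preserving isotopy compactly supported in $V$. It is therefore a limit of products of the flows in Claim 1, and lies in $\mathcal K$. As $t\to0$ it tends to $h$. This proves Claim 2.

\smallskip
The sets $B$ and $R'$ are disjoint PL balls in $M'$. By the PL annulus theorem, there is a homeomorphism of $M'$ onto a round sphere of volume $\nu(M')$ taking them to two disjoint caps of volume $\nu(B)$. Applying (OU) to the two caps and to the annulus, we may assume that it preserves measure.

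A rotation taking one cap to the other is the time-one map of a smooth divergence-free field. Since $H^{d-1}(S^d)=0$, the associated $(d-1)$-form is exact. Multiply a primitive by a fine partition of unity. This writes the field as a sum of divergence-free fields, each supported in the image of a box $V$. Their flows, transported to $M'$, lie in $\mathcal K$ by Claim 2. By the Lie product formula, so does the rotation.
\end{proof}

\section{Free MV-algebras are not recognizable}\label{s:undec}

We follow the plan of the Markov-Novikov theorems, encoding a word problem in fundamental groups. The new difficulty is to obtain a $\Z$-homeomorphism onto the unit cube whenever the word is trivial.

Fix a finitely presented group $K_0$ with unsolvable word problem. Let $w$ range over words in its generators, and let $\varnothing$ denote the empty word.

\begin{lemma}\label{l:group}
There are a finitely presented group $\Pi$ with $H_1(\Pi)=H_2(\Pi)=0$, and elements $\mu_w\in\Pi$ computable from $w$, such that:
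\begin{itemize}
\item[(i)] if $w=1$ in $K_0$, then $\mu_w=\mu_\varnothing$;
\item[(ii)] $\Pi/[\Pi,\mu_w]$ is trivial iff $w=1$ in $K_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=K_0*\langle s\rangle*\langle t\rangle$, with generators $x_1,\dots,x_k$. Form $K^+$ by adding generators $a,b,c$ and relations
\begin{gather*}
a^{-1}ba=c^{-1}b^{-1}cbc,\qquad a^{-2}b^{-1}aba^2=c^{-2}b^{-1}cbc^2,\\
a^{-3}[s,b]a^3=c^{-3}bc^3,\qquad a^{-3-i}x_iba^{3+i}=c^{-3-i}bc^{3+i}\quad(1\leq i\leq k).
\end{gather*}
These relations show that $K^+$ is perfect and is the normal closure of $s$. By \cite[Lemma 3.6]{mil}, if $K'$ is any quotient of $K$ in which $s\neq1$, then $K'$ embeds in the group obtained from $K'$ in the same way.

Put $m_w=s\,t[w,s]t^{-1}$. If $w\neq1$ in $K_0$, then $[w,s]$ has infinite order. So $K/\langle\langle m_w\rangle\rangle$ is an HNN extension of $K_0*\langle s\rangle$, and $s\neq1$ there. Hence $K^+/\langle\langle m_w\rangle\rangle\neq1$.

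Let $\Pi$ be the universal central extension of $K^+$. It is finitely presented, with $H_1(\Pi)=H_2(\Pi)=0$. Fix lifts of the generators and let $\mu_w$ be the resulting lift of $m_w$. If $w\neq1$, then $\Pi/[\Pi,\mu_w]$ maps onto $K^+/\langle\langle m_w\rangle\rangle\neq1$. If $w=1$, the lift of $w$ is central, so $\mu_w$ is the lift of $s$. In that case $\Pi/[\Pi,\mu_w]$ is generated by central elements. Being perfect, it is trivial.
\end{proof}

\begin{lemma}\label{l:balls}
Fix $d\geq6$. From $w$ one can compute a rational polyhedron $M_w$ and a $\Z$-embedded unit cube $Q\subseteq M_w$ of dimension $d$ such that:
\begin{itemize}
\item[(i)] $M_w$ is a closed PL $d$-manifold with the homology of $S^d$, and $\pi_1(M_w)=\Pi/[\Pi,\mu_w]$;
\item[(ii)] if $w=1$ in $K_0$, there is a $\Z$-homeomorphism $M_w\to M_\varnothing$ that is the identity on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
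Put $m=d-1$. Embed a finite $2$-complex $Y$ with $\pi_1(Y)=\Pi$ as a rational polyhedron in $\R^m$, and let $W$ be a rational regular neighborhood of $Y$.

We first repeat Kervaire's construction \cite{ker}. As $H_2(\Pi)=0$, the free abelian group $H_2(W)$ has a basis of spherical classes. As $m\geq5$, these are represented by disjoint embedded $2$-spheres with product neighborhoods in $W\times\{1\}$. Attaching $3$-handles to $W\times[0,1]$ along them gives an acyclic manifold with a spine of codimension at least $3$. Its boundary $\Sigma$ is a homology $m$-sphere containing $W=W\times\{0\}$, and $\pi_1(W)\to\pi_1(\Sigma)$ is an isomorphism.

Triangulate $\Sigma$ so that $W$ is a full subcomplex with rational vertices, and place the other vertices at new basis vectors. This realizes $\Sigma$ as a rational polyhedron containing $W$. After a dilation, $\Sigma$ and $Y$ have integer vertices, and $W$ contains the $100$-neighborhood of $Y$ in the maximum norm of $\R^m$.

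Let $D=[0,1]^2$ and $C=[-1,1]^m$. An edge loop in $Y$ representing $\mu_w$ gives a computable $\Z$-map $\gamma_w\colon\partial D\to Y$: traverse the loop along one side of $D$, spending equal time on each edge. Define the $\Z$-embedding
\[
e_w\colon\partial D\times C\to\partial D\times\Sigma,\qquad e_w(u,x)=(u,\gamma_w(u)+x).
\]
Remove $e_w(\partial D\times\inter C)$ and glue in $D\times\partial C$ along $e_w$. Call the result $M_w$. This is surgery on a loop representing $(1,\mu_w)\in\Z\times\Pi$, which generates $H_1(\partial D\times\Sigma)$. So (i) holds. For $Q$ take a fixed unit lattice cube in $\partial D\times W$ at distance more than $50$ from $\partial D\times Y$.

To prove (ii), let $\tau_\delta$ be the twist of $\R^m$ centred at $(0,10,0,\dots,0)$ by the function
\[
(\delta\wedge\varphi)\vee(-\varphi),\qquad\text{where }\varphi=5\bigl((2-\max(|r-10|,|x_3|,\dots,|x_m|))\vee0\bigr).
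\]
For $|\delta|\leq5$ it is a $\Z$-map jointly in $(\delta,x)$, with inverse $\tau_{-\delta}$. It is the identity outside $[-22,22]^m$, and on $C$ it adds $\delta$ to the first coordinate.

Let $f,f'\colon\partial D\to\R^m$ be $\Z$-maps with values within distance $5$ of $Y$. Suppose $f'-f=(\delta,0,\dots,0)$ with $|\delta|\leq5$. Then
\[
(u,x)\mapsto\bigl(u,\ f(u)+\tau_{\delta(u)}(x-f(u))\bigr)
\]
extends by the identity to a $\Z$-homeomorphism of $\partial D\times\Sigma$ fixing $Q$. It sends $(u,f(u)+x)$ to $(u,f'(u)+x)$ for all $x\in C$. The same construction works for each coordinate.

If $w=1$, then $\gamma_w$ and $\gamma_\varnothing$ are homotopic in $Y$. Cut the homotopy into steps of size at most $1$. Approximate each intermediate loop within $1$ by a $\Z$-map, rounding its values to integer points at the vertices of a fine regular triangulation of $\partial D$. Change one coordinate at a time and compose the maps above. We obtain a $\Z$-homeomorphism $\Phi$ of $\partial D\times\Sigma$ fixing $Q$, with $\Phi\circ e_w=e_\varnothing$. Together with the identity of $D\times\partial C$, it proves (ii).
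\end{proof}

\begin{theorem}\label{t:undec}
For each fixed $n\geq7$ the following problem is undecidable:

\smallskip
\noindent$\mathsf{INSTANCE}:$ A finite list of MV-terms in $n$ variables.

\smallskip
\noindent$\mathsf{QUESTION}:$ Do they generate a subalgebra of $\M(\cube)$ isomorphic to $\M(\cube)$?

\smallskip
\noindent It is also undecidable whether this subalgebra is free.
\end{theorem}

\begin{proof}
Put $d=n-1$ and $B_w=M_w\setminus\inter Q$. By Lemmas \ref{l:group} and \ref{l:balls}, $M_\varnothing$ is a homotopy sphere. By the PL Poincar\'e theorem in dimension at least $6$, it is a PL sphere.

Dilate all the $B_w$ by the integer $N$ that Theorem \ref{t:flat} provides for $B_\varnothing$. Integer dilations preserve $\Z$-homeomorphisms. We may now identify $B_\varnothing$ with a rational polyhedron in $(0,L)^d$, for some integer $L\geq3$. These finite data do not depend on $w$. The boundary of each $B_w$ is identified with $\partial B_\varnothing$ through $\partial Q$.

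\smallskip
\noindent{\it Step 1: passing to the unit cube.} On $I=[1/L,1/(L-1)]$ put
\[
\rho(t)=\min(Lt-1,\ 1-(L-1)t),\qquad\text{so that } 0\leq\rho\leq1/(2L-1).
\]
For a rational polyhedron $P$ let $SP=\{(t,\rho(t)x)\mid t\in I,\ x\in P\}$. This is a rational polyhedron, a suspension of $P$. A linear piece $x\mapsto Jx+v$ of a $\Z$-map on $P$ induces $(t,y)\mapsto(t,Jy+\rho(t)v)$ on $SP$. So $S$ takes $\Z$-homeomorphisms to $\Z$-homeomorphisms.

We have $SB_\varnothing\subseteq\cube$. Let $R_w$ be obtained by gluing $SB_w$ to the closure of $\cube\setminus SB_\varnothing$ along $S\partial B_\varnothing$. After a $\Z$-homeomorphism, $R_w$ lies in some unit cube. It is computable from $w$.

If $w=1$, then $R_w$ is $\Z$-homeomorphic to $\cube$ by Lemma \ref{l:balls}(ii). Suppose $w\neq1$. The link in $R_w$ of the point $(1/L,0)$ is a $d$-ball in which an interior ball has been replaced by $B_w$. By van Kampen's theorem it is not simply connected. So $R_w$ is not PL homeomorphic to a cube. Thus
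\begin{equation}\label{e:red}
w=1\text{ in }K_0\iff\M(R_w)\cong\M(\cube)\iff\M(R_w)\text{ is free}.
\end{equation}

\smallskip
\noindent{\it Step 2: passing to a subalgebra.} It remains to show that $R_w$ is the range of a $\Z$-map on $\cube$. Terms defining such a map can then be found by exhaustive search, and they generate a copy of $\M(R_w)$.

Call a rational polyhedron {\it primitive} if it is a finite union of rational polytopes whose affine hulls contain integer points. This property passes to products, finite unions, integer dilates, images under $\Z$-maps, and subpolyhedra that are closures of open subsets. It is also preserved by $S$. Following the construction, we see that $R_w$ is primitive. Equivalently, in each maximal simplex of a regular triangulation, the denominators of the vertices have greatest common divisor $1$. Further, $R_w$ is connected and has a point of denominator $1$. By \cite[4.10]{cab} (see also \cite[Theorem 8.2]{cm}), these three properties yield a $\Z$-map $\gamma$ of some $[0,1]^k$ onto $R_w$.

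Triangulate $[0,1]^k$ so that $\gamma$ is linear on each simplex. In each $k$-simplex $T$ choose a point $v$ whose denominator is a large prime. Since $\dim\gamma(T)\leq n$, Carath\'eodory's theorem shows that $\gamma(T)$ is covered by the images of the polytopes spanned by $v$ and between $1$ and $n$ vertices of $T$. Each such polytope contains points with coprime denominators, so its affine hull contains an integer point. It therefore lies in the range of an integer linear map $\cube\to\R^k$.

Suppose $\ell$ such maps arise in all. Place them on disjoint unit cubes in $[0,2\ell]\times[0,1]^{n-1}$ and extend to a $\Z$-map on this box. Precompose with $x_1\mapsto2\ell x_1$, truncate the values to $[0,1]^k$, and compose with $\gamma$. The result maps $\cube$ onto $R_w$.
\end{proof}

From \eqref{e:red} we also obtain:

\begin{corollary}
The isomorphism problem is undecidable for finitely presented MV-algebras and for finitely presented unital $\ell$-groups. It remains so when one of the two algebras is fixed to be $\M(\cube)$, respectively $\G(\cube)$, with $n\geq7$. \hfill$\Box$
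\end{corollary}

\section{Conclusions: equality and isomorphism}

For separating subalgebras of a finitely presented MV-algebra $F$, being equal, isomorphic or elementarily equivalent to $F$ are the same condition. Without separation, isomorphism becomes undecidable.

Equality remains decidable. Let $a,b$ be finite tuples of McNaughton functions. By duality, $b$ lies in the subalgebra generated by $a$ iff the projection of the range of $(a,b)$ onto the range of $a$ is a $\Z$-homeomorphism. By \cite[3.15]{mun11}, this holds iff the projection is one-to-one and maps the simplexes of a regular triangulation to regular simplexes, preserving the denominators of vertices. These conditions can be checked effectively, which answers \cite[Problem 7.2]{cm}.

Our methods leave the following open.

\begin{problem}
Are the questions of Theorem \ref{t:undec} decidable for $2\leq n\leq6$?
\end{problem}

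{\small
\begin{thebibliography}{99}

\bibitem{ac} M. Anderson, P. Conrad, Epicomplete $\ell$-groups, Algebra Universalis, 12:224--241, 1981.

\bibitem{bey} W. M. Beynon, On rational subdivisions of polyhedra with rational vertices; and Applications of duality in the theory of finitely generated lattice-ordered abelian groups, Canad. J. Math., 29:238--242 and 243--254, 1977.

\bibitem{cab} L. M. Cabrer, Simplicial geometry of unital lattice-ordered abelian groups, Forum Math., 27:1309--1344, 2015.

\bibitem{cm} L. M. Cabrer, D. Mundici, A Stone-Weierstrass theorem for MV-algebras and unital $\ell$-groups, arXiv:1312.7515, 2013.

\bibitem{cdm} R. Cignoli, I. M. L. D'Ottaviano, D. Mundici, Algebraic Foundations of Many-valued Reasoning, Kluwer, Dordrecht, 2000.

\bibitem{fat} A. Fathi, Structure of the group of homeomorphisms preserving a good measure on a compact manifold, Ann. Sci. \'Ecole Norm. Sup., 13:45--93, 1980.

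\bibitem{fh} H. Freudenthal, W. Hurewicz, Dehnungen, Verk\"urzungen, Isometrien, Fund. Math., 26:120--122, 1936.

\bibitem{gmp} A. M. W. Glass, A. Macintyre, F. Point, Free abelian lattice-ordered groups, Ann. Pure Appl. Logic, 134:265--283, 2005.

\bibitem{gm} A. M. W. Glass, J. J. Madden, The word problem versus the isomorphism problem, J. London Math. Soc., 30:53--61, 1984.

\bibitem{ker} M. Kervaire, Smooth homology spheres and their fundamental groups, Trans. Amer. Math. Soc., 144:67--72, 1969.

\bibitem{mil} C. F. Miller III, Decision problems for groups: survey and reflections, in: Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992, pp. 1--59.

\bibitem{mul} S. M\"uller, Uniform approximation of homeomorphisms by diffeomorphisms, Topology Appl., 178:315--319, 2014 (arXiv:0901.1002).

\bibitem{mun86} D. Mundici, Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus, J. Funct. Anal., 65:15--63, 1986.

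\bibitem{mun11} D. Mundici, Advanced \L ukasiewicz Calculus and MV-algebras, Springer, 2011.

\bibitem{hopf} D. Mundici, Hopfian $\ell$-groups, MV-algebras and AF C$^*$-algebras, arXiv:1509.03230, 2015.

\bibitem{fans} D. Mundici, Fans, decision problems and generators of free abelian $\ell$-groups, Forum Math., 2017 (DOI: 10.1515/forum-2016-0255, arXiv:1507.00958).

\bibitem{ovc} S. Ovchinnikov, Max-min representation of piecewise linear functions, Beitr\"age Algebra Geom., 43:297--302, 2002.

\bibitem{ou} J. C. Oxtoby, S. M. Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math., 42:874--920, 1941.

\bibitem{rs} C. P. Rourke, B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.

\end{thebibliography}
}
\end{document}
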